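\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\tilde\chi}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\title{$L^p$ estimates for the biest: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Muscalu--Tao--Thiele estimates for the biest,
in a slightly larger range of exponents (Theorem \ref{main}). The operator
splits exactly into two triangular truncations of a composition of bilinear
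Hilbert transforms. The complement of such a truncation has the same form,
and this symmetry reduces matters to one estimate for a pair of forests.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(\xi_1,\xi_2)=c_1\xi_1+c_2\xi_2$, where $c_1$, $c_2$ and $c_1-c_2$ are
non-zero. For Schwartz functions on $\R$ put
\[
B_a(f_1,f_2)(x):=\int_{a(\xi_1,\xi_2)>0}\hat f_1(\xi_1)\hat f_2(\xi_2)
e^{2\pi ix(\xi_1+\xi_2)}\,d\xi_1d\xi_2,
\]
where $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$. This is a linear combination
of $f_1f_2$ and a bilinear Hilbert transform, and Lacey and Thiele
\cite{LT1,LT2} proved:

\begin{theorem}\label{bht}
If $1<p,q\le\infty$ and $0<1/r=1/p+1/q<3/2$, then $B_a$ is bounded from
$L^p\times L^q$ to $L^r$.
\end{theorem}

The \emph{biest} is the trilinear operator
\[
T(f_1,f_2,f_3)(x):=\int_{\xi_1<\xi_2<\xi_3}
\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)
e^{2\pi ix(\xi_1+\xi_2+\xi_3)}\,d\xi_1d\xi_2d\xi_3 .
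\]
Throughout, $\alpha_j=1/p_j$ and $\alpha_1+\dots+\alpha_4=1$, so that
$1/p_4'=\alpha_1+\alpha_2+\alpha_3$. We prove the following.

\begin{theorem}\label{main}
Let $1<p_1,p_2,p_3\le\infty$ satisfy
\begin{equation}\label{range}
0<\alpha_1+\alpha_2<3/2,\qquad 0<\alpha_2+\alpha_3<3/2 .
\end{equation}
Then $\|T(f_1,f_2,f_3)\|_{p_4'}\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}$
for all Schwartz functions $f_1,f_2,f_3$.
\end{theorem}

\begin{corollary}\label{l2}
$T$ is bounded from $L^2\times L^2\times L^2$ to $L^{2/3}$.
\end{corollary}

Muscalu, Tao and Thiele \cite[Theorem 1.2]{MTT} proved this inequality for
$1<p_1,p_2,p_3\le\infty$ and $\alpha\in\mathbf D'\cap\mathbf D''$. Here
$\mathbf D'$ is the interior of the convex hull of the twelve points obtained
from
\[
(1,\tfrac12,1,-\tfrac32),\qquad(1,-\tfrac12,\tfrac12,0),\qquad
(\tfrac12,-\tfrac12,1,0)
\]
by exchanging the first two coordinates, the last two, both or neither. The
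set $\mathbf D''$ is its image under $\alpha_1\leftrightarrow\alpha_3$. All
twelve points satisfy $0\le\alpha_1+\alpha_2\le3/2$, so Theorem \ref{main}
contains their theorem. They also satisfy
$\alpha_1+\alpha_3-\alpha_2/2\le7/4$, a restriction which is absent from
\eqref{range}.\footnote{The lower bounds in \eqref{range} cannot be dropped.
Modulating $f_3$ to frequency $+\infty$ turns $T$ into
$B_{\xi_2-\xi_1}(f_1,f_2)f_3$, and $B_{\xi_2-\xi_1}$ does not map
$L^\infty\times L^\infty$ to $L^\infty$. So the cases $p_1=p_2=\infty$ and
$p_2=p_3=\infty$, which lie outside $\mathbf D'\cap\mathbf D''$, must be
excluded from the remark that follows Theorem 1.2 in \cite{MTT}. We make no
claim about the upper bounds; see \cite{AG,CYYZ} for recent work on the
exponent $3/2$ in Theorem \ref{bht}.}

We work with a class of forms that is closed under taking complements.

\begin{definition}
Let $\lambda_1,\dots,\lambda_4$ be non-zero reals with sum zero and
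$\lambda_1+\lambda_2\ne0$. Let $a(\xi_1,\xi_2)$ and $b(\xi_3,\xi_4)$ be
non-zero linear forms with $a(\lambda_1,\lambda_2)=b(\lambda_3,\lambda_4)=0$.
Let $\Theta$ be smooth on $(0,\infty)$, equal to $1$ near $0$ and to $0$ near
$\infty$. The associated \emph{flag form} is
\[
\Lambda(f_1,f_2,f_3,f_4):=\int_{\xi_1+\dots+\xi_4=0}
\one_{a>0,\,b>0}\,\Theta(a/b)\prod_{j=1}^4\hat f_j(\xi_j)\,d\xi_1d\xi_2d\xi_3 .
\]
The \emph{flag operator} $T_\Lambda$ is defined by
$\int T_\Lambda(f_1,f_2,f_3)f_4=\Lambda(f_1,f_2,f_3,f_4)$.
\end{definition}

\begin{theorem}\label{flag}
Every flag operator is bounded from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to
$L^{p_4'}$ if $1<p_1,p_2,p_3\le\infty$ and $0<\alpha_1+\alpha_2<3/2$.
\end{theorem}

To deduce Theorem \ref{main}, take a smooth $\theta$ with $\theta=1$ on
$(-\infty,1/3]$ and $\theta(u)+\theta(1-u)=1$. Split the symbol of $T$ by this
identity, with $u=(\xi_2-\xi_1)/(\xi_3-\xi_1)$. Put
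\[
\lambda=(1,1,1,-3),\qquad a=\xi_2-\xi_1,\qquad b=3\xi_3+\xi_4 .
\]
On the hyperplane $\sum\xi_j=0$, the condition $\xi_1<\xi_2<\xi_3$ reads
$0<a<b$, and $u=2a/(a+b)$. So the first piece is the flag operator with
$\Theta(v)=\theta(2v/(1+v))$, which vanishes for $v\ge1/2$. The second piece is
the flag operator with data $\lambda,-a,-b,\Theta$, applied to $(f_3,f_2,f_1)$.
There is no remainder.

The proof of Theorem \ref{flag} runs as follows. After discretization,
$\Lambda$ is essentially the part of a pairing
$\int(\sum_QB_Q(f_1,f_2))(\sum_PB'_P(f_3,f_4))$ in which $Q$ has a longer
spatial interval than $P$. This part is controlled by the number of trees of
$Q$'s. By symmetry, the opposite part is controlled by the number of trees of
$P$'s. The whole pairing is controlled by Cauchy--Schwarz. These three facts
bound $\Lambda$ by the geometric mean of the two numbers
(Proposition \ref{forest}). It then remains to sum geometric series.

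In comparison with \cite{MTT}, no size or energy estimate is needed for
coefficients that contain a bilinear operator, and the multiplier theorem of
\cite{MTT0} is not used. One exceptional set replaces the analysis of twelve
vertices. Shifted grids, Fourier expansions of symbols and the John--Nirenberg
inequality do not appear. For $\alpha_1+\alpha_2>1/2$, and so for
Corollary \ref{l2}, we quote only the Hardy--Littlewood maximal theorem and
multilinear Marcinkiewicz interpolation. Theorem \ref{bht} is used once, with
$r>1$, to reach the other exponents.

The closest earlier work is \cite{MTT} itself. The splitting into two flag
regions comes from there. So does the idea of passing to the complementary sum
according to which family has fewer trees: it occurs in the proof of
\cite[Lemma 8.3]{MTT}, for linear sums of wave packets. What we add is to apply
it directly to the quadrilinear form, and again to the exponents. The size
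estimate and the selection of trees are standard \cite{LT1,LT2,MTT0}, and we
prove them in full. Our trees and their measure follow Do and Thiele \cite{DT},
and the supremum over wave packets is taken from \cite{CDO}. Sorting tiles by
local averages is as in \cite{BM}; see \cite[\S3.5]{AG} for a sorting by one
combined density, like that of Section \ref{final}. Extensions of \cite{MTT} in
other directions can be found in \cite{MTT2,Jung,DMT,BBL}.

\section{Notation}

Implicit constants may depend on the flag form, on the exponents, and on an
integer $N\ge6$ that is chosen in Section \ref{final}. They never depend on
functions, sets or collections of tiles. We write $X(E)$ for the set of $f$
with $|f|\le\one_E$, and $M$ for the uncentered Hardy--Littlewood maximal
operator.

For an interval $I$ with center $x_I$, let $cI$ be its concentric dilate and
\[
\w_I(x):=\bigl(1+(x-x_I)^2/|I|^2\bigr)^{-1/2}.
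\]
If $I'\subseteq I$, then $\w_{I'}\lesssim\w_I$. If $|I'|\lesssim|I|$ and
$n\ge2$, then
\begin{equation}\label{chi}
\w_I(x)\w_{I'}(x)\lesssim\w_I(x_{I'}),\qquad
\int\w_I^n\w_{I'}^n\lesssim|I'|\,\w_I(x_{I'})^n .
\end{equation}
Since $\w_I^{-2}$ is a polynomial, multiplication by it does not enlarge
Fourier supports.

\section{Interpolation}\label{interp}

We use the multilinear Marcinkiewicz theorem \cite{Janson},
\cite[Corollary 1.1]{GLLZ} in the following form.

\begin{theorem}\label{marc}
Let $S$ be a $k$-linear operator from simple functions on $\R$ to measurable
functions. Suppose that, for all $\beta$ near $\alpha\in(0,1)^k$, all sets
$E_j$ of finite measure and all $\ell>0$,
\begin{equation}\label{rwt}
\ell\,\bigl|\{|S(\one_{E_1},\dots,\one_{E_k})|>\ell\}\bigr|^{\sum\beta_j}
\le C_\beta\prod_j|E_j|^{\beta_j}.
\end{equation}
Then $S$ is bounded from $\prod_jL^{1/\alpha_j}$ to $L^{1/\sum\alpha_j}$, with
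a bound depending only on $\alpha$ and the constants $C_\beta$.
\end{theorem}

When some $\alpha_j$ vanish, we fix the corresponding bounded functions and
apply this theorem in the other variables.

The main case of Theorem \ref{flag} is the following.

\begin{theorem}\label{core}
Theorem \ref{flag} holds when $1/2<\alpha_1+\alpha_2<3/2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{flag}, assuming Theorem \ref{core}]
Let $\Lambda^*$ be the flag form with data
$(\lambda_3,\lambda_4,\lambda_1,\lambda_2)$, $b$, $a$ and
$\Theta^*(v)=1-\Theta(1/v)$. Adding the symbols gives
\[
\Lambda(f_1,f_2,f_3,f_4)+\Lambda^*(f_3,f_4,f_1,f_2)
=\int B_a(f_1,f_2)\,B_b(f_3,f_4).
\]
The hypotheses on $\lambda$ ensure that Theorem \ref{bht} applies to $a$ and
$b$.

Suppose first that $0<\alpha_1+\alpha_2<1/2$ and $\alpha_4>0$. Then
$1/2<\alpha_3+\alpha_4<1$. The right-hand side is $O(\prod_j\|f_j\|_{p_j})$ by
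H\"older and Theorem \ref{bht}. So is the term $\Lambda^*$, by H\"older and
Theorem \ref{core} for $T_{\Lambda^*}(f_3,f_4,f_1)$. Duality gives the bound
for $T_\Lambda$.

Now let $0<\alpha_1+\alpha_2\le1/2$ be arbitrary, and consider the triples
$(s\alpha_1,s\alpha_2,\alpha_3)$. For small $s>0$ we are in the case just
treated. For $s(\alpha_1+\alpha_2)=2/3$ we are in the case of
Theorem \ref{core}. Fix the $f_j$ with $\alpha_j=0$, and extend $T_\Lambda$ in
the other variables to simple functions by density. A weighted geometric mean
of the two bounds gives \eqref{rwt} at $s=1$. Thus \eqref{rwt} holds throughout
the range of Theorem \ref{flag}. This range is open in the non-zero
coordinates, so Theorem \ref{marc} applies.
\end{proof}

\section{Discretization}

Fix a flag form. Put $\zeta=(\xi_1+\xi_2)/(\lambda_1+\lambda_2)$ and
$\zeta'=(\xi_3+\xi_4)/(\lambda_3+\lambda_4)$. Then
\[
\xi_j=\lambda_j(\zeta+\kappa_ja)\quad(j=1,2),\qquad
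\xi_j=\lambda_j(\zeta'+\kappa_jb)\quad(j=3,4),
\]
with non-zero constants $\kappa_1\ne\kappa_2$ and $\kappa_3\ne\kappa_4$. The
index $0$ will stand for the output of a pair. We put $\kappa_0=0$, and
$\lambda_0=\lambda_1+\lambda_2$ for the first pair, with the opposite sign for
the second. Let
\[
C_0:=2+2\max_j|\kappa_j|+1/|\lambda_0| .
\]
Choose $K\ge2$ so that $K|\kappa_i-\kappa_j|\ge8C_0$ whenever $i\ne j$ both lie
in $\{0,1,2\}$ or both lie in $\{0,3,4\}$. Put $W:=4C_0+K\max_j|\kappa_j|$.

\begin{definition}
A \emph{scale} is an integer power of $1+1/K$. A \emph{tile} $P$ consists of a
scale $t_P$ and points $x_P\in t_P\Z$, $\zeta_P\in t_P^{-1}\Z$. Let $I_P$ be
the closed interval of center $x_P$ and length $t_P$, let $\w_P:=\w_{I_P}$, and
for $0\le j\le4$ let
\[
\nu_{P,j}:=\zeta_P+\kappa_jK/t_P,\qquad
\omega_{P,j}:=[\nu_{P,j}-C_0/t_P,\ \nu_{P,j}+C_0/t_P].
\]
A \emph{$j$-wave packet} on $P$ is a function $\phi$ with Fourier support in
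$\lambda_j\omega_{P,j}$ and $|\phi|\le t_P^{-1}\w_P^N$. We write $F_j(f,P)$ for
the supremum of $|\langle f,\phi\rangle|$ over all such $\phi$.
\end{definition}

Take a smooth $\varphi\ge0$ supported in $[-1,1]$ with
$\sum_{n\in\Z}\varphi(s-n)=1$. Put $\rho(s)=\varphi(\log_{1+1/K}(s/K))$ for
$s>0$ and $\rho(s)=0$ otherwise. Then $\rho$ is supported in $[K-1,K+1]$, and
the sum of $\rho(ts)$ over all scales $t$ is $\one_{s>0}$. Take a Schwartz
function $\eta$ with $\hat\eta(0)=1$ and $\hat\eta$ supported in $[-1/2,1/2]$,
so that $\sum_n\eta(x-n)=1$. For tiles $Q,P$ set
$\eta_P(x):=\eta((x-x_P)/t_P)$ and
\begin{align*}
m_Q(\xi_1,\xi_2)&:=\varphi(t_Q(\zeta-\zeta_Q))\rho(t_Qa),\\
m'_P(\xi_3,\xi_4)&:=\varphi(t_P(\zeta'-\zeta_P))\rho(t_Pb),\\
\Lambda(Q,P)&:=\int\eta_Q(x)\eta_P(x)\int_{\R^4}\Theta(a/b)\,m_Q\,m'_P
\prod_{j=1}^4\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\xi\,dx .
\end{align*}
For finite collections $\QQ,\PP$, let $\Lambda(\QQ,\PP)$ be the sum of
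$\Lambda(Q,P)$ over $\QQ\times\PP$.

\begin{theorem}\label{discrete}
Let $0\le\alpha_1,\alpha_2,\alpha_3<1$ and $1/2<\alpha_1+\alpha_2<3/2$. Let
$E_1,\dots,E_4$ have finite positive measure. Then there is
$E_4'\subseteq E_4$ with $|E_4'|\ge|E_4|/2$ such that
\[
|\Lambda(\QQ,\PP)|\lesssim\prod_{j=1}^4|E_j|^{\alpha_j}
\]
for all finite $\QQ,\PP$, all $f_j\in X(E_j)$ $(j\le3)$ and all
$f_4\in X(E_4')$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{core}, assuming Theorem \ref{discrete}]
The form $\Lambda(\QQ,\PP)$ has a Schwartz kernel. Write it as
$\int S(f_1,f_2,f_3)f_4$. Taking $E_4=\{|S(f_1,f_2,f_3)|>\ell\}$ and $f_4$ of
modulus one on $E_4'$ gives \eqref{rwt}. By Theorem \ref{marc}, the operators
$S$ obey the required bound uniformly in $\QQ,\PP$. Dominated convergence
removes the support condition on inputs in $L^\infty$.

Now let $f_1,f_2,f_3$ be Schwartz. Fix finitely many pairs of a scale and a
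frequency, and let the positions $x_Q,x_P$ exhaust their lattices. The sums of
the $\eta_Q$ and of the $\eta_P$ tend boundedly to $1$, and the inner integral
in $\Lambda(Q,P)$ is $O((1+|x|)^{-2}\|f_4\|_2)$, with a constant depending on
the fixed data. So $S(f_1,f_2,f_3)$ converges in $L^2$. The limit is the
operator with symbol $\Theta(a/b)(\sum m_Q)(\sum m'_P)$, summed over the fixed
pairs. As these pairs exhaust all scales and frequencies, the symbols converge
boundedly and pointwise to that of $T_\Lambda$, which again gives convergence
in $L^2$. Apply Fatou's lemma along subsequences at both steps.
\end{proof}

From now on $f_j\in L^1\cap L^\infty$. Define
\[
B_Q(x):=\eta_Q(x)\int m_Q\,\hat f_1(\xi_1)\hat f_2(\xi_2)
e^{2\pi ix(\xi_1+\xi_2)}\,d\xi_1d\xi_2,
\]
and define $B'_P$ in the same way from $\eta_P,m'_P,f_3,f_4$. Put
$\Gamma(Q,P):=\int B_QB'_P$ and
\[
c_Q:=F_1(f_1,Q)F_2(f_2,Q),\qquad c'_P:=F_3(f_3,P)F_4(f_4,P).
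\]
On the support of $m_Qm'_P$ we have $a/b\sim t_P/t_Q$. So we can fix a constant
$L\ge W$ such that
\begin{equation}\label{far}
\Lambda(Q,P)=\Gamma(Q,P)\ \text{ if }t_Q\ge Lt_P,\qquad
\Lambda(Q,P)=0\ \text{ if }t_P\ge Lt_Q .
\end{equation}

\begin{lemma}\label{pair}
The function $B_Q$ is $O(t_Qc_Q)$ times a $0$-wave packet on $Q$, and likewise
for $B'_P$. Both $\Lambda(Q,P)$ and $\Gamma(Q,P)$ vanish unless $\omega_{Q,0}$
meets $\omega_{P,0}$. If $t_P\le Lt_Q$, then
\begin{equation}\label{pairbound}
|\Lambda(Q,P)|+|\Gamma(Q,P)|\lesssim t_P\,c_Q\,c'_P\,\w_Q(x_P)^N .
\end{equation}
\end{lemma}

\begin{proof}
The statements about Fourier supports and vanishing follow from the choice of
$C_0$. On the support of $m_Q$, the frequency $\xi_j$ lies in
$\lambda_j(\frac12\omega_{Q,j})$ for $j=1,2$. So we may replace $f_j$ by a
smooth Fourier projection $\Pi f_j$ to $\lambda_j\omega_{Q,j}$. The value
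$\Pi f_j(y)$ is the inner product of $f_j$ with $O(\w_Q(y)^{-N})$ times a
$j$-wave packet on $Q$. Hence
\[
|\Pi f_j|\lesssim F_j(f_j,Q)\,\w_Q^{-N}.
\]
The kernel of $m_Q$ is $L^1$-normalized and decays rapidly at scale $t_Q$. So
the integral in the definition of $B_Q$ is $O(c_Q\w_Q^{-2N})$. Since
$|\eta_Q|\lesssim\w_Q^{3N}$, we get $|B_Q|\lesssim c_Q\w_Q^N$. The same holds
for $B'_P$, and \eqref{chi} gives the bound for $\Gamma$.

By \eqref{far}, it remains to bound $\Lambda(Q,P)$ when $t_P\sim t_Q$. Then
$\Theta(a/b)m_Qm'_P$ is a bump function adapted to a cube of side $\sim1/t_Q$.
The same argument bounds the integrand in $x$ by $c_Qc'_P\w_Q^N\w_P^N$, up to a
constant, and \eqref{chi} applies again.
\end{proof}

\section{Trees}

\begin{definition}
For an interval $I$ and $\xi\in\R$, the \emph{tree} $\mathcal T(I,\xi)$ is the
set of tiles $P$ with $I_P\subseteq I$ and $t_P|\zeta_P-\xi|\le W$. A tile is
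\emph{$j$-lacunary} for $\xi$ if $t_P|\nu_{P,j}-\xi|\ge4C_0$. It is
\emph{central} for $\xi$ if it is not $0$-lacunary. The \emph{measure}
$\mu(\PP)$ of a finite collection is the infimum of $\sum_i|I_i|$ over all
finite covers of $\PP$ by trees $\mathcal T(I_i,\xi_i)$.
\end{definition}

By the choice of $K$, a tile is lacunary for at least two of the indices
$0,1,2$, and for at least two of $0,3,4$. We record three more facts.

First, $P\in\mathcal T(I,\xi)$ implies $t_P|\nu_{P,j}-\xi|\le2W$. Since
$2W/L\le C_0$, for such $P$ and any $P'$ with $t_{P'}\le t_P/L$ we have
\begin{equation}\label{below}
t_{P'}|\nu_{P',j}-\nu_{P,j}|\le2C_0\quad\Longrightarrow\quad
t_{P'}|\nu_{P',j}-\xi|\le3C_0 .
\end{equation}
The hypothesis holds in particular if $\omega_{P,j}$ meets $\omega_{P',j}$.

Second, a tree has $O(1)$ frequencies $\zeta_P$ at each scale. Suppose that
every $I_P$, $P\in\PP$, lies in an open set of finite measure, and let $J_P$ be
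the component containing it. The tiles of $\mathcal T(I,\xi)$ of one scale
inside a component $J$ have total length $O(|I\cap J|)$. Summing over the
scales $t\le|J|$, then over $J$, then over a cover by trees, we obtain
\begin{equation}\label{pack}
\sum_{P\in\PP}t_P^2/|J_P|\lesssim\mu(\PP).
\end{equation}

Third, write $P\approx P'$ if $1/L<t_P/t_{P'}<L$ and $\omega_{P,j}$ meets
$\omega_{P',j}$, for a fixed $j$. Each $P$ is related in this way to tiles of
$O(1)$ scales and frequencies. So Schur's test gives, for $u_P,v_P\ge0$,
\begin{equation}\label{schur}
\sum_{P\approx P'}t_{P'}u_Pv_{P'}\w_P(x_{P'})^2\lesssim
\Bigl(\sum t_Pu_P^2\Bigr)^{1/2}\Bigl(\sum t_Pv_P^2\Bigr)^{1/2}.
\end{equation}

\section{Tile norms}

\begin{definition}
For a finite collection $\PP$, let
\[
\size_j(f,\PP):=\sup_{I,\xi}\Bigl(\frac1{|I|}
\sum_{\substack{P\in\PP\cap\mathcal T(I,\xi)\\ P\ j\text{-lacunary for }\xi}}
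t_PF_j(f,P)^2\Bigr)^{1/2}.
\]
\end{definition}

Taking $I=I_P$ and $\xi=\nu_{P,j}+4C_0/t_P$ shows that
$F_j(f,P)\le\size_j(f,\PP)$ for $P\in\PP$.

\begin{lemma}\label{bessel}
Let $\PP$ be finite, with all $I_P$ contained in an interval $J$. Write
$F(P)=F_j(f,P)$ and $Y=\sum_{\PP}t_PF(P)^2$. Then
\[
Y^2\lesssim\|f\w_J^2\|_2^2\,(Y+Z),\qquad
Z:=\sum t_{P'}F(P)F(P')\w_P(x_{P'})^2,
\]
where $Z$ is summed over the $P,P'\in\PP$ with $t_{P'}\le t_P/L$ and
$\omega_{P,j}\cap\omega_{P',j}\ne\emptyset$. In particular, if $\PP$ consists
of $j$-lacunary tiles of $\mathcal T(J,\xi)$, then
$Y\lesssim\|f\w_J^2\|_2^2$.
\end{lemma}

\begin{proof}
Choose wave packets with $\langle f,\phi_P\rangle\ge F(P)/2$. The functions
$\psi_P:=\w_J^{-2}\phi_P$ have Fourier support in $\lambda_j\omega_{P,j}$ and
are $O(t_P^{-1}\w_P^2)$. With $G=\sum t_PF(P)\psi_P$ we have
$Y\le2\langle f\w_J^2,G\rangle$. Expanding $\|G\|_2^2$ and using \eqref{chi}
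and \eqref{schur} gives $\|G\|_2^2\lesssim Y+Z$. Now apply Cauchy--Schwarz. In
the last case $Z=0$ by \eqref{below}.
\end{proof}

\begin{lemma}\label{size}
We have $\size_j(f,\PP)\lesssim\sup_{P\in\PP}\inf_{x\in I_P}Mf(x)$.
\end{lemma}

\begin{proof}
Let $\delta$ exceed the right-hand side. Put $\Omega=\{Mf>\delta\}$ and
$D(x)=\dist(x,\R\setminus\Omega)$. Fix $I,\xi$ and put
$e(x)=e^{2\pi i\lambda_j\xi x}$. We use a Calder\'on--Zygmund decomposition.
Let $g=f$ off $\Omega$, and on each component of $\Omega$ let $g\bar e$ be the
mean of $f\bar e$. The endpoints of the components are not in $\Omega$. Hence
$|g|\le\delta$ a.e., and the primitive $H$ of $(f-g)\bar e$ that vanishes at
$-\infty$ satisfies $|H|\le2\delta D$. By Lemma \ref{bessel}, the contribution
of $g$ is acceptable.

Let $\phi$ be a wave packet on $P\in\PP\cap\mathcal T(I,\xi)$. Then
$\phi\bar e$ has Fourier support within $O(1/t_P)$ of the origin, so its
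derivative is $O(t_P^{-2}\w_P^N)$. Since $I_P\not\subseteq\Omega$, we also have
$D\lesssim t_P/\w_P$. Integration by parts gives
\[
t_PF_j(f-g,P)\lesssim\delta\int\frac D{t_P}\w_P^N
\lesssim\delta\int\min\Bigl(\frac D{t_P},\frac{t_P}D\Bigr)\w_P^2\,\w_I^2 .
\]
Thus $F_j(f-g,P)\lesssim\delta$. Summing first at each scale and then over the
scales, we also get $\sum_Pt_PF_j(f-g,P)\lesssim\delta|I|$. Together these give
$\sum_Pt_PF_j(f-g,P)^2\lesssim\delta^2|I|$.
\end{proof}

The next statement is the usual selection of trees. It is proved in the
Appendix.

\begin{proposition}\label{select}
Let $\PP$ be finite, with all $I_P$ contained in an interval $J$, and let
$\ell>0$. Then there is $\PP'\subseteq\PP$ with
\[
\mu(\PP')\lesssim\ell^{-2}\|f\w_J^2\|_2^2,\qquad
\size_j(f,\PP\setminus\PP')\le\ell .
\]
\end{proposition}

\begin{corollary}\label{partition}
Let $\PP$ be finite. For one or two indices $j$, let $g_j$ be a function and
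$e_j>0$. Assume for each $j$ that either $\|g_j\|_2^2\le e_j$, or else
$|g_j|\le1$ and all $I_P$ lie in an open set of measure $O(e_j)$. Then there is
a partition $\PP=\bigcup_{n\in\Z}\PP_n$ with
\[
\mu(\PP_n)\lesssim2^n,\qquad\size_j(g_j,\PP_n)\le(2^{-n}e_j)^{1/2}.
\]
\end{corollary}

\begin{proof}
For each $j$ and $\ell$, we can reduce $\size_j$ to at most $\ell$ by removing
a collection of measure $O(\ell^{-2}e_j)$. In the first case this is
Proposition \ref{select}. In the second, apply that proposition in each
component $J$ of the open set, and note that the tiles of $\mathcal T(I,\xi)$
inside $J$ lie in $\mathcal T(I\cap J,\xi)$.

Let $\mathbf R_n$ be the union over $j$ of the collections removed for
$\ell=(2^{-n}e_j)^{1/2}$. Then $\mu(\mathbf R_n)\lesssim2^n$, so $\mathbf R_n$
is empty for very negative $n$. We may take $\mathbf R_n=\PP$ once
$2^n\ge\mu(\PP)$. Put $P$ in $\PP_n$ if $n+1$ is the first index with
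$P\in\mathbf R_{n+1}$.
\end{proof}

We now return to the two pairs of functions, and set
\[
\sigma(\QQ):=\size_1(f_1,\QQ)\size_2(f_2,\QQ),\qquad
\sigma'(\PP):=\size_3(f_3,\PP)\size_4(f_4,\PP).
\]
In particular $c_Q\le\sigma(\QQ)$ on $\QQ$ and $c'_P\le\sigma'(\PP)$ on $\PP$.

\begin{lemma}\label{bilinear}
For finite $\QQ$ and all $I,\xi$ we have
\begin{align}
\sum_{Q\in\QQ}t_Qc_Q^2&\lesssim\mu(\QQ)\sigma(\QQ)^2,\label{ell2}\\
\sum_{\substack{Q\in\QQ\text{ central for }\xi\\ t_Q\le|I|}}
t_Qc_Q\w_I(x_Q)^2&\lesssim|I|\sigma(\QQ),\label{ell1}\\
\Bigl\|\sum_{Q\in\QQ}B_Q\Bigr\|_2&\lesssim\mu(\QQ)^{1/2}\sigma(\QQ).
\label{synth}
\end{align}
The same holds with $c'$, $\sigma'$, $B'$.
\end{lemma}

\begin{proof}
Every tile of a tree is $1$-lacunary or $2$-lacunary. Bounding the other factor
of $c_Q$ by its size gives \eqref{ell2}. A central tile is both $1$-lacunary
and $2$-lacunary. By Cauchy--Schwarz, the sum of $t_Qc_Q$ over the central
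tiles inside an interval $I'$ is therefore at most $|I'|\sigma(\QQ)$. Summing
over $I'=3(I+k|I|)$, $k\in\Z$, gives \eqref{ell1}.

Let $\|g\|_2=1$. For $\QQ'\subseteq\QQ$, Lemma \ref{pair} gives
\[
\sum_{Q\in\QQ'}|\langle B_Q,g\rangle|\lesssim
\sum_{Q\in\QQ'}t_Qc_QF_0(g,Q)\lesssim\mu(\QQ')\sigma(\QQ)\size_0(g,\QQ').
\]
For the last step it is enough to consider one tree. There we use \eqref{ell1}
for the central tiles, and Cauchy--Schwarz with \eqref{ell2} for the others.
Now partition $\QQ$ by Corollary \ref{partition} applied to $g$. Since
$\sum_n\min(\mu(\QQ),2^n)2^{-n/2}\lesssim\mu(\QQ)^{1/2}$, we obtain
\eqref{synth}.
\end{proof}

\section{The forest estimate}

In this section $\QQ,\PP$ are finite, $\sigma=\sigma(\QQ)$ and
$\sigma'=\sigma'(\PP)$. We first note that for every tile $Q$,
\begin{equation}\label{onetile}
\sum_{\substack{P\in\PP:\ t_P\le Lt_Q\\
\omega_{P,0}\cap\omega_{Q,0}\ne\emptyset}}
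t_Pc'_P\w_Q(x_P)^2\lesssim t_Q\sigma' .
\end{equation}
Indeed, the tiles with $t_P\le t_Q$ are central for $\zeta_Q$, so \eqref{ell1}
applies to them. The others have $O(1)$ scales and frequencies, and for them we
use $c'_P\le\sigma'$.

Let $\Gamma^>$ be the sum of $\Gamma(Q,P)$ over the pairs in $\QQ\times\PP$
with $t_Q\ge Lt_P$. Let $\Gamma^<$ be the sum over those with $t_P\ge Lt_Q$.

\begin{lemma}\label{onesided}
We have $|\Gamma^>|\lesssim\mu(\QQ)\sigma\sigma'$ and
$|\Gamma^<|\lesssim\mu(\PP)\sigma\sigma'$.
\end{lemma}

\begin{proof}
The two claims are symmetric. For the first, we may assume
$\QQ\subseteq\mathcal T(I,\xi)$ and prove the bound $|I|\sigma\sigma'$. By
\eqref{pairbound} and \eqref{onetile}, a single $Q$ contributes
$O(t_Qc_Q\sigma')$. By \eqref{ell1}, this takes care of the central $Q$. So
assume that all $Q\in\QQ$ are $0$-lacunary.

By \eqref{below}, only tiles of
\[
\PP_\xi:=\{P\in\PP:\ t_P\le|I|,\ t_P|\zeta_P-\xi|\le3C_0\}
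\]
contribute to $\Gamma^>$, and these tiles are central. With
$h=\sum_{P\in\PP_\xi}B'_P$ we have
\begin{equation}\label{complete}
\Gamma^>=\sum_{Q\in\QQ}\int B_Qh
-\sum_{\substack{Q\in\QQ,\ P\in\PP_\xi\\ t_P>t_Q/L}}\Gamma(Q,P).
\end{equation}
A non-zero term of the second sum satisfies
\[
4C_0/t_Q\le|\zeta_Q-\xi|\le C_0/t_Q+4C_0/t_P,
\]
so $t_Q/L<t_P\le\frac43t_Q$. Thus each $P$ is paired with $Q$'s of only $O(1)$
scales and frequencies. By \eqref{pairbound} and \eqref{ell1}, the second sum
is
\[
\lesssim\sigma\sum_{P\in\PP_\xi}t_Pc'_P\w_I(x_P)^2\lesssim|I|\sigma\sigma'.
\]

By Lemma \ref{pair}, Cauchy--Schwarz, \eqref{ell2} and Lemma \ref{bessel}, the
first sum in \eqref{complete} is
\[
\lesssim\sum_{Q\in\QQ}t_Qc_QF_0(\bar h,Q)
\lesssim|I|^{1/2}\sigma\,\|h\w_I^2\|_2 .
\]
Finally, $|B'_P|\lesssim c'_P\w_P^N$. Expanding the square and using
\eqref{chi}, and then \eqref{ell1} twice, we get
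\[
\|h\w_I^2\|_2^2\lesssim\sum_{P\in\PP_\xi}c'_P\w_I(x_P)^2
\sum_{\substack{P'\in\PP_\xi\\ t_{P'}\le t_P}}t_{P'}c'_{P'}\w_P(x_{P'})^2
\lesssim|I|\sigma'^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{forest}
We have
$|\Lambda(\QQ,\PP)|\lesssim\mu(\QQ)^{1/2}\mu(\PP)^{1/2}\sigma\sigma'$.
\end{proposition}

\begin{proof}
Call the right-hand side $A$. By \eqref{pairbound}, \eqref{schur} and
\eqref{ell2}, the pairs with $1/L<t_P/t_Q<L$ contribute $O(A)$ to the sum of
$|\Lambda(Q,P)|+|\Gamma(Q,P)|$. Hence \eqref{far} gives
\[
\Lambda(\QQ,\PP)=\Gamma^>+O(A).
\]
By Cauchy--Schwarz and \eqref{synth}, we also have
\[
\Gamma^>+\Gamma^<=\int\Bigl(\sum_\QQ B_Q\Bigr)\Bigl(\sum_\PP B'_P\Bigr)+O(A)
=O(A).
\]
By Lemma \ref{onesided}, at least one of $\Gamma^>$ and $\Gamma^<$ is $O(A)$.
So both are.
\end{proof}

\section{Proof of Theorem \ref{discrete}}\label{final}

Let
\[
u:=\sum_{j=1}^4\one_{E_j}/|E_j|,\qquad\Omega_d:=\{Mu>2^{-d}\}\quad(d\in\Z).
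\]
These open sets increase with $d$, and $|\Omega_d|\lesssim2^d$. Choose $d_0$
with $2^{d_0}\sim|E_4|$ and $|\Omega_{d_0}|\le|E_4|/2$, and put
$E_4':=E_4\setminus\Omega_{d_0}$. Let $\QQ^d$ consist of the $Q\in\QQ$ with
$I_Q\subseteq\Omega_d$ and $I_Q\not\subseteq\Omega_{d-1}$, and define $\PP^d$
likewise. These layers partition $\QQ$ and $\PP$.

A component $J$ of $\Omega_d$ is contained in $\{M(u\one_J)>2^{-d}\}$. So
$\int_Ju\gtrsim2^{-d}|J|$ by the maximal theorem, and hence
$Mu\gtrsim2^{-d}\w_J$ everywhere. Consequently there is a constant $C_1$ such
that
\begin{equation}\label{sep}
\w_Q(x)\lesssim2^{d-d'}t_Q/|J|\qquad
\text{if }I_Q\subseteq J,\quad d'\ge d+C_1,\quad x\notin\Omega_{d'} .
\end{equation}

\subsection*{Sizes}
Put $s_j(d):=\min(1,2^{-d}|E_j|)$. By Lemma \ref{size}, the size of $f_j$ on
layer $d$ is $O(s_j(d))$. Since $f_4$ vanishes on $\Omega_{d_0}$, more is true
for $j=4$. If $d\le d_0-C_1$ and $P\in\PP^d$, then \eqref{sep} gives
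\[
F_4(f_4,P)\lesssim(2^{d-d_0}t_P/|J_P|)^{N-2},
\]
where $J_P$ is the component of $\Omega_d$ containing $I_P$. By \eqref{pack},
and since $s_4(d)\sim1$ for $d\le d_0$, we obtain for all $d$
\[
\size_4(f_4,\PP^d)\lesssim s_4(d)\,w(d)^{N-2},\qquad
w(d):=\min(1,2^{d-d_0}).
\]

Apply Corollary \ref{partition} to $\QQ^d$ with $f_1,f_2$, and to $\PP^d$ with
$f_3,f_4$, taking $e_j=\min(|E_j|,2^d)=2^ds_j(d)$. Call the resulting
collections $\QQ^d_n$ and $\PP^d_n$.

If $0<\beta_1,\beta_2<1/2$ and $S_j,e_j>0$, then
\begin{equation}\label{series}
\sum_{n\in\Z}2^{n(\beta_1+\beta_2)}\prod_{j=1}^2
\min\bigl(S_j,(2^{-n}e_j)^{1/2}\bigr)
\lesssim\prod_{j=1}^2S_j^{1-2\beta_j}e_j^{\beta_j}.
\end{equation}
To see this, bound each minimum by $S_j^{1-2\beta}(2^{-n}e_j)^\beta$. Use
$\beta=\beta_2$ in the second factor. In the first, take $\beta$ slightly above
$\beta_1$ if $2^n>e_1/S_1^2$, and slightly below $\beta_1$ otherwise.

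Our hypotheses on $\alpha$ allow us to fix $0<\varepsilon<1/4$ with
\[
\tfrac12+\varepsilon<\min(\tfrac12,1-\alpha_1)+\min(\tfrac12,1-\alpha_2).
\]
For each $\gamma\in\{\frac12,\frac12+\varepsilon\}$, choose
$\beta_1,\dots,\beta_4\in(0,\frac12)$ with
\[
\beta_1+\beta_2=\gamma,\qquad\beta_3+\beta_4=1-\gamma,\qquad
\beta_j\le1-\alpha_j\quad(j\le3).
\]
Then choose $N$ so large that $2\varepsilon(N-2)\ge1$ and
$(N-2)(1-2\beta_4)\ge2$ in both cases. We have
$s_j(d)^{1-\beta_j}\le(2^{-d}|E_j|)^{\alpha_j}$ for $j\le3$, and
$s_4^{1-\beta_4}\le s_4^{1/2}$. So \eqref{series} gives
\begin{align}
\sum_n2^{n\gamma}\sigma(\QQ^d_n)&\lesssim
2^{d(\gamma-\alpha_1-\alpha_2)}|E_1|^{\alpha_1}|E_2|^{\alpha_2},\label{sumQ}\\
\sum_m2^{m(1-\gamma)}\sigma'(\PP^{d'}_m)&\lesssim
2^{d'(1-\gamma-\alpha_3)}|E_3|^{\alpha_3}s_4(d')^{1/2}w(d')^2.\label{sumP}
\end{align}

\subsection*{Summation}
Abbreviate $\sigma\sigma'=\sigma(\QQ^d_n)\sigma'(\PP^{d'}_m)$. By
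Proposition \ref{forest},
\begin{equation}\label{first}
|\Lambda(\QQ^d_n,\PP^{d'}_m)|\lesssim2^{n/2}2^{m/2}\sigma\sigma'.
\end{equation}

If $d'>d+C_1$ we have a second bound. Let $Q\in\QQ^d$ and $P\in\PP^{d'}$
satisfy $\Lambda(Q,P)\ne0$. Then $t_P\le Lt_Q$, and $I_P$ contains a point
outside $\Omega_{d'-1}$. So \eqref{sep} gives
$\w_Q(x_P)\lesssim2^{d-d'}t_Q/|J_Q|$, where $J_Q$ is the component of
$\Omega_d$ containing $I_Q$. By \eqref{pairbound}, \eqref{onetile} and
\eqref{pack},
\[
|\Lambda(\QQ^d_n,\PP^{d'}_m)|\lesssim
2^{(N-2)(d-d')}\sigma\sigma'\sum_{Q\in\QQ^d_n}\frac{t_Q^2}{|J_Q|}
\lesssim2^{(N-2)(d-d')}2^n\sigma\sigma'.
\]
The geometric mean of this bound and \eqref{first}, with weights
$2\varepsilon$ and $1-2\varepsilon$, is at most a constant times
\begin{equation}\label{second}
2^{d-d'}\,2^{n(1/2+\varepsilon)}\,2^{m(1/2-\varepsilon)}\sigma\sigma'.
\end{equation}

Use \eqref{first} when $d'\le d+C_1$ and \eqref{second} otherwise. Sum in $n$
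and $m$ by \eqref{sumQ} and \eqref{sumP}. The result is
\[
|\Lambda(\QQ^d,\PP^{d'})|\lesssim
G(d-d')\;2^{d'\alpha_4}s_4(d')^{1/2}w(d')^2\prod_{j=1}^3|E_j|^{\alpha_j},
\]
where
\[
G(k):=\begin{cases}
2^{k(1/2-\alpha_1-\alpha_2)},&k\ge-C_1,\\
2^{k(3/2+\varepsilon-\alpha_1-\alpha_2)},&k<-C_1.
\end{cases}
\]
Since $1/2<\alpha_1+\alpha_2<3/2$, the sequence $G$ is summable. Since
$-2<\alpha_4<1/2$,
\[
\sum_{d'}2^{d'\alpha_4}s_4(d')^{1/2}w(d')^2\lesssim2^{d_0\alpha_4}
\sim|E_4|^{\alpha_4}.
\]
Summing in $d$ and then in $d'$ proves Theorem \ref{discrete}.\qed

\section{Appendix: Proof of Proposition \ref{select}}

The argument is that of Lacey and Thiele \cite{LT1}; see also \cite{DT}. We
omit the index $j$ and write $F(P)=F_j(f,P)$. It suffices to show that a size
bound $\ell$ can be improved to $\ell/2$ by removing a collection of measure
$O(\ell^{-2}\|f\w_J^2\|_2^2)$. The proposition then follows by applying this at
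the levels $2^k\ell$, for $k$ decreasing from a large value to $1$.

So assume $\size(f,\PP)\le\ell$. Consider the triples $(U,I,\xi)$ in which
$U\subseteq\mathcal T(I,\xi)$ consists of tiles of $\PP$ not yet removed, and
\begin{equation}\label{up}
t_P(\nu_P-\xi)\ge4C_0\ \text{ for all }P\in U,\qquad
\sum_{P\in U}t_PF(P)^2\ge\ell^2|I|/8 .
\end{equation}
If there are any, select one with $\xi$ maximal. This is possible because the
admissible $\xi$ form a finite union of compact intervals. Remove all tiles of
$\mathcal T(3I,\xi)$ and repeat. The process stops, and yields triples
$(U_i,I_i,\xi_i)$ with the $U_i$ disjoint and the $\xi_i$ non-increasing.

We claim that if $P\in U_i$ and $P'\in U_{i'}$, then
\begin{equation}\label{disj}
t_{P'}\le t_P/L,\quad t_{P'}|\nu_{P'}-\nu_P|\le2C_0
\quad\Longrightarrow\quad I_{P'}\cap2I_i=\emptyset .
\end{equation}
By \eqref{below} we have $t_{P'}|\nu_{P'}-\xi_i|\le3C_0$. Comparing with
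\eqref{up} gives $\xi_{i'}<\xi_i$, so $i<i'$. Thus $P'$ was not removed with
$\mathcal T(3I_i,\xi_i)$. Since $t_{P'}|\zeta_{P'}-\xi_i|\le W$, this forces
$I_{P'}\not\subseteq3I_i$. The claim follows because $t_{P'}\le|I_i|/L$.

Apply Lemma \ref{bessel} to $\bigcup_iU_i$. Fix $P\in U_i$, and consider the
tiles $P'$ paired with $P$ in the sum $Z$. By \eqref{disj}, their intervals
avoid $2I_i$. If $P',P''$ are two of them and $t_{P''}\le t_{P'}/L$, then
\[
t_{P''}|\nu_{P''}-\nu_{P'}|\le(1+1/L)^2C_0\le2C_0,
\]
so $I_{P'}$ and $I_{P''}$ are disjoint, again by \eqref{disj}. At each scale
there are only $O(1)$ possible frequencies. Hence the intervals $I_{P'}$ have
bounded overlap. Using $F\le\ell$, we find
\[
Z\lesssim\ell^2\sum_i\sum_{P\in U_i}\int_{\R\setminus2I_i}\w_P^2
\lesssim\ell^2\sum_i\sum_{P\in U_i}\frac{t_P^2}{|I_i|}
\lesssim\ell^2\sum_i|I_i|\le8Y .
\]
Lemma \ref{bessel} now gives $Y\lesssim\|f\w_J^2\|_2^2$. So the removed tiles
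have measure at most $3\sum_i|I_i|\lesssim\ell^{-2}\|f\w_J^2\|_2^2$.

Repeat the process with the condition $t_P(\nu_P-\xi)\le-4C_0$, now selecting
$\xi$ minimal. The same estimate holds. In every tree $\mathcal T(I,\xi)$, the
remaining lacunary tiles on each side of $\xi$ contribute less than
$\ell^2|I|/8$. So the remaining collection has size at most $\ell/2$.\qed

\end{document}
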